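# SHORT PROOFS FOR THE RKHS FORMULATION OF INVERSE REGRESSION

Claude

*Autonomous unpublished manuscript*

Let $X$ be a second-order stochastic process that influences a response $Y$ through finitely many elements of its closed span. Hsing and Ren (2009) proved that the paths of $\mathrm E(X_t|Y)$ lie in the matching subspace of the reproducing kernel Hilbert space of $X$, and that sliced inverse regression is consistent in this setting. This paper gives elementary proofs of both theorems. The first follows from an explicit formula for the paths. The second reduces to an eigenproblem whose size is the number of slices. The argument also removes the restriction that the number of observation points be of smaller order than the sample size.

*AMS subject classifications.* Primary 62H99; secondary 62M99.
*Key words and phrases.* Functional data analysis, principal component regression, sliced inverse regression.

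**1. Introduction.** Inverse regression, introduced by Li (1991), recovers the linear features of a predictor that matter for a response from the conditional mean of the predictor. Ferré and Yao (2003) extended it to predictors with values in a given Hilbert space. Hsing and Ren (2009), referred to below as HR, dispensed with that space by working in the reproducing kernel Hilbert space (RKHS) of the predictor. Our purpose is to prove their two theorems by much shorter arguments.

Let $\{X_t,t\in T\}$ be a real, zero-mean, second-order process on a separable metric space $T$, with covariance function $R$. Let $Y$ be a random element on the same probability space. Write $L_X^2$ for the closed span of the $X_t$, with inner product $\langle U,V\rangle=\mathrm E(UV)$ and norm $\|\cdot\|$, and put $Z_t=\mathrm E(X_t|Y)$. For fixed $\xi_1,\ldots,\xi_p\in L_X^2$, the conditions of HR are as follows.

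(IR1) Given $\xi_1,\ldots,\xi_p$, the process $X$ is independent of $Y$.

(IR2) $\mathrm E(\xi|\xi_1,\ldots,\xi_p)$ belongs to $L^2_{X,e}:=\operatorname{span}\{\xi_1,\ldots,\xi_p\}$ whenever $\xi\in L_X^2$.

(IR3) $T$ is countable, or else $R$ and almost all paths of $Z$ are continuous.

Theorem 6 of HR places almost every path of $Z$ in the RKHS image of $L^2_{X,e}$. Its proof first shows that the paths belong to the RKHS at all. That step uses Fortet's norm formula, nuclear dominance and a limit formula for traces, along the lines of Lukić and Beder (2001). We compute the paths instead, and none of those tools is needed.

Theorem 11 of HR is the consistency of sliced inverse regression (SIR) when $n$ curves are observed at $J_n=o(n)$ points. Its proof uses their Theorem 6, seven further lemmas and a corollary, and involves perturbation of operators on the RKHS and contour integrals of resolvents. We express the estimator and its target by the same formula in a matrix of fixed size. What remains is Pythagoras' theorem, the variance of a sample mean and one elementary matrix inequality. HR conjectured that the condition $J_n=o(n)$ could be relaxed; here it is dropped.

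The ingredients have precedents. Reading (IR2) as an orthogonal projection is standard in the multivariate case [see Cook (1998)]. The link between SIR and regression on transformed responses is discussed by Chen and Li (1998), and the reduction to a small eigenproblem is familiar from optimal scoring [Hastie, Tibshirani and Buja (1994)]. Wang and Lian (2020) exploit a related link with functional linear regression. Our matrix inequality is an instance of a result of Kittaneh (1985).

Later asymptotic results, such as those of Jiang, Yu and Wang (2014) and Chen et al. (2023), give rates for $L^2$-valued predictors under additional assumptions. Fan, Xue and Yao (2017) allow more variables than observations in a factor model. We are not aware of a later proof of either theorem in the generality of HR.

Section 2 records the one fact about RKHS that we use. Sections 3 and 4 state the two theorems, and Section 5 gives an example that clarifies one hypothesis. The proofs are in Section 6. They invoke no result of HR.

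**2. Reproducing kernel Hilbert spaces.** The RKHS $\mathcal H_R$ is the unique Hilbert space of functions on $T$ that contains each $R(\cdot,t)$ and in which $\langle f,R(\cdot,t)\rangle_{\mathcal H_R}=f(t)$ for all $f$ and $t$ [Aronszajn (1950)]. It has the following classical description, due to Loève. For $\xi\in L_X^2$, define

$$
\Psi_X(\xi)(t)=\mathrm E(\xi X_t),\qquad t\in T. \tag{1}
$$

The linear map $\Psi_X$ is one-to-one because the $X_t$ span a dense subspace. Give its range the inner product that makes $\Psi_X$ an isometry. The range contains $\Psi_X(X_t)=R(\cdot,t)$, and (1) is the reproducing property. This proves the following.

PROPOSITION 1. *The map (1) is an isometric isomorphism of $L_X^2$ onto $\mathcal H_R$.*

If $R$ is continuous, so is $t\mapsto X_t\in L_X^2$, since $\|X_t-X_u\|^2=R(t,t)-2R(t,u)+R(u,u)$. By (1), every function in $\mathcal H_R$ is then continuous.

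**3. The sample paths of inverse regression.** Let $\mathcal H_{X,e}=\Psi_X(L^2_{X,e})$. Replacing $\xi_1,\ldots,\xi_p$ by an orthonormal basis of their span leaves the $\sigma$-field they generate unchanged up to null sets. We therefore take them to be orthonormal, and set $f_i=\Psi_X(\xi_i)$. The last assertion below is Theorem 6 of HR.

THEOREM 2. *Under* (IR1) *and* (IR2)*, for each $t\in T$,*

$$
Z_t=\sum_{i=1}^p\mathrm E(\xi_i|Y)\,f_i(t)\qquad\text{a.s.} \tag{2}
$$

*If* (IR3) *also holds, then with probability 1 the equality holds for all $t$ simultaneously. In particular, almost every path of $Z$ lies in $\mathcal H_{X,e}$.*

REMARK. Step (a) of the proof in HR already writes $Z_t=\sum_i c_{i,t}\mathrm E(\xi_i|Y)$ with unspecified constants $c_{i,t}$, and uses this to bound a dimension. The simplification comes from observing that $c_{i,t}=f_i(t)$. As functions of $t$, the coefficients are a basis of $\mathcal H_{X,e}$.

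**4. Estimation and asymptotic theory.** Partition the range of $Y$ into slices $I_1,\ldots,I_S$ with $p_s=\mathrm P(Y\in I_s)>0$, and let $h_s(t)=\mathrm E(X_t|Y\in I_s)$. Define $\eta_s$ to be the orthogonal projection of $p_s^{-1/2}I(Y\in I_s)$ onto $L_X^2$. Then $\|\eta_s\|\le1$ and

$$
\Psi_X(\eta_s)(t)=\mathrm E(\eta_sX_t)=p_s^{1/2}h_s(t). \tag{3}
$$

Thus $h_s\in\mathcal H_R$, and we may define the SIR operator

$$
L^{\mathcal G}f=\sum_{s=1}^Sp_s\langle h_s,f\rangle_{\mathcal H_R}h_s,\qquad f\in\mathcal H_R.
$$

Fix $j$ such that the $j$th largest eigenvalue of $L^{\mathcal G}$ is positive and simple. The target of estimation is the element $\xi_j^*\in L^2_X$, unique up to sign, for which $\Psi_X(\xi_j^*)$ is a corresponding unit eigenfunction.

Under (IR1) and (IR2), formula (2) gives $h_s\in\mathcal H_{X,e}$. HR assume further that the $h_s$ span $\mathcal H_{X,e}$ and that the positive eigenvalues of $L^{\mathcal G}$ are distinct, so that $\xi_1^*,\ldots,\xi_p^*$ form a basis of $L^2_{X,e}$. These assumptions give the target its meaning, but the consistency proof does not need them.

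The data are $n$ independent copies of $(Y,\mathbf X)$, denoted by $(Y_i,\mathbf X_i)$, where $\mathbf X=(X_{t_1},\ldots,X_{t_J})^T$. The sequence $t_1,t_2,\ldots$ is fixed and $J=J_n$ is nondecreasing, either bounded or unbounded. Let $\mathbf Z$ and $\mathbf h_s$ be the restrictions of $Z$ and $h_s$ to these $J$ points, and put $\mathbf R=\mathrm E(\mathbf X\mathbf X^T)$ and $\mathbf K=\mathrm E(\mathbf Z\mathbf Z^T)$. With the convention $0/0=0$, the sample quantities are

$$
\widehat p_s=\frac1n\sum_{i=1}^nI(Y_i\in I_s),\qquad
\widehat{\mathbf h}_s=\frac1{n\widehat p_s}\sum_{i=1}^n\mathbf X_iI(Y_i\in I_s),\qquad
\widehat{\mathbf R}=\frac1n\sum_{i=1}^n\mathbf X_i\mathbf X_i^T.
$$

For a nonnegative-definite $J\times J$ matrix $\mathbf A$, let $\lambda_1(\mathbf A)\ge\cdots\ge\lambda_J(\mathbf A)$ be the eigenvalues, with orthonormal eigenvectors $\mathbf u_i$, and set $\lambda_{J+1}(\mathbf A)=0$. Define the truncated powers

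$$
\mathbf A_k^{\alpha}=\sum_{i\le k,\ \lambda_i(\mathbf A)>0}\lambda_i(\mathbf A)^\alpha\,\mathbf u_i\mathbf u_i^T.
$$

We write $\mathbf A_k^-$ when $\alpha=-1$, and $\mathbf A^-=\mathbf A_J^-$ for the Moore–Penrose inverse. The estimator of HR is

$$
\widehat\xi_{n,k,j}=\mathbf X^T\widehat{\mathbf R}_k^{-1/2}\mathbf v_j,
$$

where $\mathbf v_j$ is a unit eigenvector for the $j$th largest eigenvalue of

$$
\widehat{\mathbf M}=\widehat{\mathbf R}_k^{-1/2}\Big(\sum_{s=1}^S\widehat p_s\widehat{\mathbf h}_s\widehat{\mathbf h}_s^T\Big)\widehat{\mathbf R}_k^{-1/2}.
$$

This is a random element of $L_X^2$; its norm is computed with the data held fixed.

Let $k_1,k_2,\ldots$ be truncation levels, which may tend to infinity or be eventually constant. We use four conditions.

(A1) $\kappa:=\sup_t\mathrm E(X_t^4)<\infty$.

(A2) The set $\bigcup_n\{t_1,\ldots,t_{J_n}\}$ equals $T$, or it is dense in $T$ and $R$ is continuous.

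(A3) $\lim_{\ell\to\infty}\limsup_{n\to\infty}\operatorname{tr}\big((\mathbf R^--\mathbf R^-_{k_\ell})\mathbf K\big)=0$.

(A4) For each $k\in\{k_1,k_2,\ldots\}$, with $r=\min(k,\operatorname{rank}\mathbf R)$,

$$
\liminf_{n\to\infty}\frac{\lambda_r(\mathbf R)-\lambda_{r+1}(\mathbf R)}{J_n}>0.
$$

Conditions (A1) and (A2) appear in Theorem 11 of HR, and (A3) is their condition (17) along $k_\ell$. Their condition (19) bounds below, by a multiple of $J$, the distance from $\lambda_k(\mathbf R)$ to the nearest different eigenvalue. It implies (A4) provided that the truncation at $k$ is well defined, that is, provided that we do not have $\lambda_k(\mathbf R)=\lambda_{k+1}(\mathbf R)>0$. This proviso is implicit in HR, who use it in their inequality (53). Section 5 shows that the theorem is false without it.

It is convenient to rescale. Put

$$
\mathbf x=J^{-1/2}\mathbf X,\qquad \mathbf C=\mathbf R/J,\qquad \widehat{\mathbf C}=\widehat{\mathbf R}/J,
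$$

and let $\mathbf H$ and $\widehat{\mathbf H}$ be the $J\times S$ matrices with columns $(p_s/J)^{1/2}\mathbf h_s$ and $(\widehat p_s/J)^{1/2}\widehat{\mathbf h}_s$. By (3), column $s$ of $\mathbf H$ is $\mathrm E(\mathbf x\eta_s)$. We compare three row vectors with entries in $L_X^2$, each paired with an $S\times S$ matrix:

$$
\begin{aligned}
\boldsymbol\eta&=(\eta_1,\ldots,\eta_S),&\qquad \mathbf G&=\{\langle\eta_s,\eta_{s'}\rangle\}_{s,s'=1}^S,\\
\widetilde{\boldsymbol\eta}&=\mathbf x^T\mathbf C_k^-\mathbf H,&\widetilde{\mathbf G}&=\mathbf H^T\mathbf C_k^-\mathbf H,\\
\widehat{\boldsymbol\eta}&=\mathbf x^T\widehat{\mathbf C}_k^-\widehat{\mathbf H},&\widehat{\mathbf G}&=\widehat{\mathbf H}^T\widehat{\mathbf C}_k^-\widehat{\mathbf H}.
\end{aligned}
$$

The entries $\widetilde\eta_s$ and $\widehat\eta_s$ are the population and sample regressions of a scaled slice indicator on $k$ principal components. The first lemma shows that one formula produces both the target and the estimator.

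LEMMA 3. *The eigenvalue $\lambda_j(\mathbf G)$ is positive and simple. Moreover,*

$$
\xi_j^*=\lambda_j(\mathbf G)^{-1/2}\,\boldsymbol\eta\mathbf w
\qquad\text{and, if }\lambda_j(\widehat{\mathbf G})>0,\qquad
\widehat\xi_{n,k,j}=\lambda_j(\widehat{\mathbf G})^{-1/2}\,\widehat{\boldsymbol\eta}\widehat{\mathbf w},
$$

*for some unit eigenvectors $\mathbf w$ of $\mathbf G$ and $\widehat{\mathbf w}$ of $\widehat{\mathbf G}$ belonging to these eigenvalues.*

The next two lemmas treat the bias and the sampling error. Below, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert–Schmidt (Frobenius) norm.

LEMMA 4. *Under* (A2) *and* (A3)*, with $k=k_\ell$,*

$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}\Big(\max_s\|\widetilde\eta_s-\eta_s\|+\|\widetilde{\mathbf G}-\mathbf G\|_{\mathrm{HS}}\Big)=0.
$$

LEMMA 5. *Under* (A1) *and* (A4)*, for each fixed $k=k_\ell$,*

$$
\max_s\|\widehat\eta_s-\widetilde\eta_s\|+\|\widehat{\mathbf G}-\widetilde{\mathbf G}\|_{\mathrm{HS}}=O_p(n^{-1/2}).
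$$

Together they yield Theorem 11 of HR, with no condition on the growth of $J_n$.

THEOREM 6. *Under* (A1)–(A4)*, for every $\varepsilon>0$,*

$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathrm P\Big(\min_{\pm}\|\widehat\xi_{n,k_\ell,j}\pm\xi_j^*\|>\varepsilon\Big)=0.
$$

REMARKS. (a) The minimum accounts for the arbitrary sign of an eigenvector, which HR leave implicit.

(b) The condition $J_n=o(n)$ enters HR through the Hilbert–Schmidt norm of a $J\times J$ resolvent, which costs a factor $J^{1/2}$. Lemma 7 below replaces that estimate by one that is free of $J$.

**5. An example.** We show that positive ties at the truncation level must be excluded, whether or not the $k_\ell$ are bounded. The example is not used in the proofs.

Let $T=\mathbb N$, $t_i=i$ and $X_t=F+e_t$, where $F,e_1,e_2,\ldots$ are independent standard normal variables. Let $\xi_1=(X_1-X_2)/\sqrt2$ and $Y=I(\xi_1>0)$, with two slices, and let $J_n\to\infty$ at any rate. Then (IR1)–(IR3), (A1) and (A2) hold, and $\xi_1^*=\xi_1=\mathbf X^T\mathbf a$ with $\mathbf a=(1,-1,0,\ldots,0)^T/\sqrt2$.

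The matrix $\mathbf R=\mathbf I+\mathbf 1\mathbf 1^T$ has eigenvalues $J+1,1,\ldots,1$, so different eigenvalues are $J$ apart. Also, $\mathbf K$ is a multiple of $\mathbf a\mathbf a^T$. For $k\ge2$, the trace in (A3) therefore vanishes if the tie is resolved by retaining $\mathbf a$, or by retaining the whole eigenspace.

However, $\widehat\xi_{n,k,1}=\mathbf X^T\mathbf b$ for some $\mathbf b$ in the range of $\widehat{\mathbf P}$, the projection onto the first $k$ sample eigenvectors. The law of $\widehat{\mathbf P}$ is invariant under orthogonal maps fixing $\mathbf 1$, and its trace is $k$. Hence $\mathrm E|\widehat{\mathbf P}\mathbf a|^2\le k/(J-1)$. Since $\mathbf R\ge\mathbf I$, for every fixed $k$,

$$
\|\widehat\xi_{n,k,1}\pm\xi_1\|^2\ge|\mathbf b\pm\mathbf a|^2\ge1-|\widehat{\mathbf P}\mathbf a|^2\xrightarrow{p}1.
$$

**6. Proofs.**

PROOF OF THEOREM 2. By (IR2), $\mathrm E(X_t|\xi_1,\ldots,\xi_p)=\sum_ic_i\xi_i$ for some constants $c_i$. Multiplying by $\xi_i$ and taking expectations gives $c_i=\mathrm E(\xi_iX_t)=f_i(t)$. Hence, by (IR1),

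$$
\mathrm E(X_t|Y,\xi_1,\ldots,\xi_p)=\sum_{i=1}^pf_i(t)\,\xi_i\qquad\text{a.s.}
$$

Conditioning on $Y$ gives (2).

If $T$ is countable, discard the union of the exceptional null sets. Otherwise, do so for a countable dense subset of $T$. By (IR3) and Section 2, both sides of (2) are almost surely continuous in $t$, so the equality extends to all of $T$. Finally, the right-hand side is a linear combination of $f_1,\ldots,f_p\in\mathcal H_{X,e}$. $\square$

PROOF OF LEMMA 3. Let $B$ be a linear map from $\mathbb R^S$ into a Hilbert space, and let $\mu>0$. The maps $w\mapsto\mu^{-1/2}Bw$ and $v\mapsto\mu^{-1/2}B^*v$ are mutually inverse isometries between the $\mu$-eigenspaces of $B^*B$ and $BB^*$. We apply this twice.

First take $B\mathbf w=\boldsymbol\eta\mathbf w$. Then $B^*B=\mathbf G$, and $BB^*=\Psi_X^{-1}L^{\mathcal G}\Psi_X$ by (3). This gives the assertions about $\mathbf G$ and $\xi_j^*$.

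Next take $B=\widehat{\mathbf C}_k^{-1/2}\widehat{\mathbf H}$. Then $B^*B=\widehat{\mathbf G}$ and $BB^*=\widehat{\mathbf M}$, so $\mathbf v_j=\lambda_j(\widehat{\mathbf G})^{-1/2}B\widehat{\mathbf w}$. Substitute this into $\widehat\xi_{n,k,j}=\mathbf x^T\widehat{\mathbf C}_k^{-1/2}\mathbf v_j$. $\square$

PROOF OF LEMMA 4. Let $\mathbf u_i$ be the eigenvectors of $\mathbf C$. The variables $\zeta_i=\lambda_i(\mathbf C)^{-1/2}\mathbf u_i^T\mathbf x$, for $i\le\operatorname{rank}\mathbf C$, form an orthonormal basis of $V_n=\operatorname{span}\{X_{t_1},\ldots,X_{t_{J_n}}\}$. Since column $s$ of $\mathbf H$ is $\mathrm E(\mathbf x\eta_s)$, we have $\widetilde\eta_s=\sum_{i\le k}\langle\eta_s,\zeta_i\rangle\zeta_i$. Put $\mathbf D=\mathbf R^--\mathbf R_k^-\ge0$. By Pythagoras' theorem and (3),

$$
\|\eta_s-\widetilde\eta_s\|^2=\operatorname{dist}(\eta_s,V_n)^2+\sum_{i>k}\langle\eta_s,\zeta_i\rangle^2
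=\operatorname{dist}(\eta_s,V_n)^2+p_s\mathbf h_s^T\mathbf D\mathbf h_s.
$$

The spaces $V_n$ increase, and by (A2) their union is dense in $L_X^2$. So the first term tends to 0. For the second, $\mathbf h_s=\mathrm E(\mathbf Z|Y\in I_s)$, and Jensen's inequality gives

$$
p_s\mathbf h_s^T\mathbf D\mathbf h_s\le\mathrm E(\mathbf Z^T\mathbf D\mathbf Z)=\operatorname{tr}(\mathbf D\mathbf K),
$$

to which (A3) applies. Lastly, entry $(s,s')$ of $\widetilde{\mathbf G}-\mathbf G$ is $\langle\eta_s,\widetilde\eta_{s'}-\eta_{s'}\rangle$, whose absolute value is at most $\|\widetilde\eta_{s'}-\eta_{s'}\|$. $\square$

We now use Weyl's inequality, which implies that $|\lambda_i(\mathbf A)-\lambda_i(\mathbf B)|\le\|\mathbf A-\mathbf B\|_{\mathrm{HS}}$ for symmetric matrices [Horn and Johnson (1990), Chapter 4]. The next lemma applies the Hilbert–Schmidt Lipschitz inequality [cf. Kittaneh (1985)] to a truncated reciprocal. We include the whole proof.

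LEMMA 7. *Let $\mathbf A$ and $\mathbf B$ be nonnegative-definite $J\times J$ matrices, and let $1\le r\le J$. If $\lambda_r(\mathbf A)-\lambda_{r+1}(\mathbf A)\ge\gamma>0$ and $\|\mathbf A-\mathbf B\|_{\mathrm{HS}}<\gamma/2$, then*

$$
\|\mathbf A_r^--\mathbf B_r^-\|_{\mathrm{HS}}\le4\gamma^{-2}\|\mathbf A-\mathbf B\|_{\mathrm{HS}}.
$$

PROOF. Let $(a_i,\mathbf u_i)$ and $(b_m,\mathbf v_m)$ be the ordered eigenpairs of $\mathbf A$ and $\mathbf B$. By Weyl's inequality, $a_r$ and $b_r$ both exceed $\max(a_{r+1},b_{r+1})$, with

$$
a_r,\ b_r\ge\gamma/2,\qquad a_r-b_{r+1}\ge\gamma/2,\qquad b_r-a_{r+1}\ge\gamma/2.
$$

Put $a_i'=1/a_i$ for $i\le r$ and $a_i'=0$ otherwise, and define $b_m'$ likewise. We claim that

$$
|a_i'-b_m'|\le4\gamma^{-2}|a_i-b_m|\qquad\text{for all }i,m. \tag{4}
$$

If $i,m\le r$, the left-hand side is $|a_i-b_m|/(a_ib_m)$. If exactly one index is at most $r$, the left-hand side is at most $2/\gamma$, while $|a_i-b_m|\ge\gamma/2$. Otherwise it is 0. This proves (4). Now

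$$
\mathbf u_i^T(\mathbf A_r^--\mathbf B_r^-)\mathbf v_m=(a_i'-b_m')\,\mathbf u_i^T\mathbf v_m,\qquad
\mathbf u_i^T(\mathbf A-\mathbf B)\mathbf v_m=(a_i-b_m)\,\mathbf u_i^T\mathbf v_m.
$$

Square, apply (4) and sum over $i$ and $m$. $\square$

PROOF OF LEMMA 5. By Jensen's inequality, $\mathrm E|\mathbf x|^4\le\kappa$ and $\mathrm E|\mathbf x|^2\le\kappa^{1/2}$ for every $J$. Since $\widehat{\mathbf C}$ is a sample mean of copies of $\mathbf x\mathbf x^T$,

$$
\mathrm E\|\widehat{\mathbf C}-\mathbf C\|^2_{\mathrm{HS}}\le n^{-1}\mathrm E|\mathbf x|^4\le\kappa/n. \tag{5}
$$

Column $s$ of $\widehat{\mathbf H}$ is $\widehat p_s^{-1/2}$ times a sample mean of copies of $\mathbf xI(Y\in I_s)$, and this mean has mean squared error at most $\kappa^{1/2}/n$. Column $s$ of $\mathbf H$ is $p_s^{-1/2}$ times its expectation, and has norm at most $\kappa^{1/4}$. As $\widehat p_s-p_s=O_p(n^{-1/2})$, it follows that

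$$
\|\widehat{\mathbf H}-\mathbf H\|_{\mathrm{HS}}=O_p(n^{-1/2}),\qquad\|\mathbf H\|_{\mathrm{HS}}=O(1). \tag{6}
$$

Almost surely, $\mathbf x$ is orthogonal to the null space of $\mathbf C$, so $\operatorname{rank}\widehat{\mathbf C}\le\operatorname{rank}\mathbf C$. For both matrices, truncation at $k$ is therefore the same as truncation at $r=\min(k,\operatorname{rank}\mathbf C)$. By (A4), there is a $\gamma>0$ with $\lambda_r(\mathbf C)-\lambda_{r+1}(\mathbf C)\ge\gamma$ for all large $n$. Lemma 7 and (5) give

$$
\|\widehat{\mathbf C}_k^--\mathbf C_k^-\|_{\mathrm{HS}}=O_p(n^{-1/2}),\qquad\|\mathbf C_k^-\|_{\mathrm{HS}}\le k^{1/2}/\gamma. \tag{7}
$$

The norm is submultiplicative. By (6) and (7), both $\widehat{\mathbf C}_k^-\widehat{\mathbf H}-\mathbf C_k^-\mathbf H$ and $\widehat{\mathbf G}-\widetilde{\mathbf G}$ thus have norm $O_p(n^{-1/2})$. The bound for $\widehat\eta_s-\widetilde\eta_s$ follows because $\|\mathbf x^T\mathbf b\|\le\kappa^{1/4}|\mathbf b|$ for all $\mathbf b\in\mathbb R^J$. $\square$

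PROOF OF THEOREM 6. Suppose that symmetric $S\times S$ matrices $\mathbf G_m$ converge to $\mathbf G$. Then $\lambda_j(\mathbf G_m)\to\lambda_j(\mathbf G)>0$. Every limit point of corresponding unit eigenvectors is a unit eigenvector of $\mathbf G$ for this simple eigenvalue, and so equals $\pm\mathbf w$. Since the unit sphere of $\mathbb R^S$ is compact, the formula in Lemma 3 is continuous at $(\boldsymbol\eta,\mathbf G)$, up to sign.

Hence, given $\varepsilon>0$, there is a $\delta>0$, not depending on $n$ or $k$, such that

$$
\max_s\|\widehat\eta_s-\eta_s\|+\|\widehat{\mathbf G}-\mathbf G\|_{\mathrm{HS}}<\delta \tag{8}
$$

implies $\min_\pm\|\widehat\xi_{n,k,j}\pm\xi_j^*\|\le\varepsilon$. By Lemmas 4 and 5, for every sufficiently large $\ell$, the probability of (8) with $k=k_\ell$ tends to 1 as $n\to\infty$. $\square$
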